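\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\set}[2]{\left\lbrace #1 \colon #2 \right\rbrace}
\newcommand{\seq}[2]{\left\langle #1 \colon #2 \right\rangle}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\k}{\kappa}
\newcommand{\g}{\gamma}
\newcommand{\dlt}{\delta}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ch}{\ensuremath{\mathsf{CH}}\xspace}
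\newcommand{\gch}{\ensuremath{\mathsf{GCH}}\xspace}
\newcommand{\zfc}{\ensuremath{\mathsf{ZFC}}\xspace}
\newcommand{\axiom}{\ensuremath{\bigtriangledown}\xspace}
\newcommand{\chang}{(\aleph_{\w+1},\aleph_\w)\twoheadrightarrow(\aleph_1,\aleph_0)}

\begin{document}

\title[A short proof of the independence of $\bigtriangledown$]{A short proof that $\bigtriangledown$ is independent of $\mathsf{GCH}$ and $\mathsf{CH}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The principle $\bigtriangledown$ arose in work on Telg\'arsky's conjecture about the Banach-Mazur game. It says that a separative $\kappa$-cc poset always has a dense subset with fewer than $\kappa$ members above any given condition. Brian, Dow, and Shelah showed that $\bigtriangledown$ does not imply $\mathsf{CH}$, and that $\mathsf{GCH}$ does not imply $\bigtriangledown$ if a huge cardinal is consistent.

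We give short proofs of both results. Two applications of one counting lemma show that $\bigtriangledown$ holds in every Cohen extension of a model of $\mathsf{GCH}+\square$. A single elementary embedding shows that $\bigtriangledown$ is false if there is a supercompact cardinal.
\end{abstract}

\maketitle

\section{Introduction}

Telg\'arsky conjectured that, for every $k$, there is a space on which {\small NONEMPTY} can win the Banach-Mazur game by remembering her opponent's last $k+1$ moves, but not by remembering only the last $k$. Brian, Dow, Milovich, and Yengulalp \cite{BDMY} showed that for regular spaces this fails under $\gch+\square$. Their argument goes through a principle about posets. Call a subset $\DD$ of a poset \emph{$\k$-sparse} if each condition lies below fewer than $\k$ members of $\DD$.
\begin{itemize}
\item[\axiom:] For every cardinal $\k$, each separative $\k$-cc poset has a $\k$-sparse dense subset.
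\end{itemize}
Brian, Dow, and Shelah \cite{BDS} then proved that \axiom does not imply \ch, and that \gch does not imply \axiom, the latter relative to a huge cardinal. Our aim is to give simpler proofs of these two facts.

In Section~\ref{sec:Cohen} we reprove \cite[Theorem 2.9]{BDS} in full: \axiom holds after adding any number of Cohen reals to a model of $\gch+\square$, or to a model with arbitrarily long $\k$-sage Davies trees. We keep two things from \cite{BDS}: the choice of the dense set in two stages (first a small set, then a name for a subset of it), and the argument for the first stage. Most of the original proof concerns the second stage, and uses two stabilization lemmas, names for names, a $\Delta$-system, and five claims. We replace all this by Claim~\ref{claim:names} below, which considers the largest name that a given condition forces into a given set. That device comes from work on the weak Freese-Nation property of $\mathcal P(\w)$ in Cohen models \cite{FKS,FS}; its closest appearance is in a recent paper of Brian and Dow \cite[Theorem 2.1]{BD}. We also replace Davies trees by a well ordering that can be built directly, so that the construction of these trees in \cite{BDMY} is not needed.

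In Section~\ref{sec:GCH} we show that \axiom fails whenever there is a supercompact cardinal. This gives the consistency of $\gch+\neg\axiom$ from less than a huge cardinal, with no appeal to the consistency of Chang's conjecture. A L\'evy collapse turns the counterexample into a ccc poset of size $\aleph_{\w+1}$.

Two further statements of \cite{BDS} are not proved here. One is the theorem of its Section 4 on the measure algebra of weight $\aleph_\w$. The other is its Theorem 3.1, that $\chang$ refutes \axiom. The argument given for that implication has a gap, since the poset it uses is not ccc; we explain this at the end of Section~\ref{sec:GCH}. The gap does not endanger the independence result, which also follows from \cite[Section 4]{BDS}. All our references to \cite{BDS} are to the arXiv version.

\section{\axiom does not imply \ch}\label{sec:Cohen}

Throughout this section $\k$ is a regular uncountable cardinal. The only thing we need from the ground model is a certain well ordering of small sets.

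\begin{definition}
A family of sets is \emph{simple} if it is a union of fewer than $\k$ families, each of which is a singleton or has the form $[R]^{<\k}$. A well ordering of $[\Omega]^{<\k}$ is \emph{good} if all its initial segments are simple. The set $\Omega$ is \emph{$\k$-good} if $[\Omega]^{<\k}$ has a good well ordering.
\end{definition}

A union of fewer than $\k$ simple families is simple. Being $\k$-good depends only on $|\Omega|$, and it passes to subsets by restricting the ordering.

Sage Davies trees were introduced in \cite{Soukups} and generalized in \cite{BDMY}. We use only the following part of the definition. A \emph{$\k$-sage Davies tree for $\nu$} is a sequence $\seq{M_\a}{\a<\nu}$ of sets of size $\k$ whose union contains $[\nu]^{<\k}$, such that each $\bigcup_{\xi<\a}M_\xi$ is a union of fewer than $\k$ models $N\prec H_\theta$ with $[N]^{<\k}\sub N$.

\begin{lemma}\label{lem:Davies}
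If there is a $\k$-sage Davies tree for $\nu$, then $\nu$ is $\k$-good.
\end{lemma}
\begin{proof}
Order the sets $w\in[\nu]^{<\k}$ by the least $\a$ with $w\in M_\a$, and order those with the same $\a$ in type at most $\k$. A proper initial segment consists of some $[\nu]^{<\k}\cap\bigcup_{\xi<\a}M_\xi$ and fewer than $\k$ further sets. If $N\prec H_\theta$ and $[N]^{<\k}\sub N$, then $\k\sub N$, and so $[\nu]^{<\k}\cap N=[\nu\cap N]^{<\k}$. Hence the segment is simple.
\end{proof}

The next lemma follows from Lemma~\ref{lem:Davies} and \cite[Theorem 3.20]{BDMY}, but a direct proof is short. The sets $R_{\a,i}$ in it are a bare form of the matrices of elementary submodels used by Fuchino and Soukup \cite{FS}.

\begin{lemma}\label{lem:square}
Under $\gch+\square$, every set is $\k$-good.
\end{lemma}
\begin{proof}
We show by induction that each cardinal $\nu$ is $\k$-good. If $\nu\leq\k$, then $[\nu]^{<\k}$ can be ordered in type at most $\k$, and any such ordering is good.

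Let $\nu>\k$. It suffices to find a well ordered sequence of sets $R_t\in[\nu]^{<\nu}$ such that the families $[R_t]^{<\k}$ cover $[\nu]^{<\k}$ and each $\bigcup_{s<t}[R_s]^{<\k}$ is simple. For then we order the sets $w$ first by the least $t$ with $w\sub R_t$, and then by a good ordering of $[R_t]^{<\k}$. A proper initial segment is the union of some $\bigcup_{s<t}[R_s]^{<\k}$ with an initial segment of $[R_t]^{<\k}$, so it is simple.

If $\cf\nu\geq\k$, let $R_t=t$ for $t<\nu$. The family $\bigcup_{s<t}[s]^{<\k}$ equals $[t]^{<\k}$ when $\cf t\geq\k$, and otherwise it is the union of fewer than $\k$ of its terms.

Suppose $\cf\nu<\k$. Write $[\nu]^{<\k}=\set{x_\a}{\a<\nu^+}$, and fix increasing cardinals $\nu_i\geq\k$, for $i<\cf\nu$, with supremum $\nu$. As $\nu$ is singular, $\square_\nu$ provides a club $C_\a\sub\a$ of size less than $\nu$ for each limit $\a<\nu^+$, such that $C_\g=C_\a\cap\g$ whenever $\g<\a$ is a limit point of $C_\a$. Put $C_0=\emptyset$ and $C_{\b+1}=\{\b\}$, and define by recursion
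$$R_{\a,i}=\begin{cases} x_\a\cup\bigcup_{\b\in C_\a}R_{\b,i} &\text{if } |C_\a|\leq\nu_i,\\ \emptyset &\text{otherwise.}\end{cases}$$
Then $|R_{\a,i}|\leq\nu_i$, and $R_{\a,i}$ increases with $i$. The family $\F_\a=\bigcup_{i}[R_{\a,i}]^{<\k}$ is simple and contains $x_\a$. We have $\F_\b\sub\F_\a$ for $\b\in C_\a$, and hence by induction for all $\b<\a$.

Order the pairs $(\a,i)$ lexicographically. It remains to check that each $\bigcup_{\b<\a}\F_\b$ is simple. If $\cf\a<\k$, this holds because the $\F_\b$ increase. If $\cf\a\geq\k$, it holds because
$$\textstyle\bigcup_{\b<\a}\F_\b=\bigcup\set{\big[\bigcup_{\b\in C_\a}R_{\b,i}\big]^{<\k}}{i<\cf\nu\text{ and }|C_\a|\leq\nu_i}.$$
Here $\sub$ follows from the monotonicity in $\b$ and in $i$. Conversely, a member of the $i^{\text{th}}$ family on the right is a subset of $\bigcup_{\b\in C_\a\cap\g}R_{\b,i}$ for some limit point $\g<\a$ of $C_\a$. As $C_\a\cap\g=C_\g$, it is a subset of $R_{\g,i}$.
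\end{proof}

Good orderings are used only through the following counting lemma.

\begin{lemma}\label{lem:count}
In $V$, let $\sqsubset$ be a good ordering of $W=[\Omega]^{<\k}$. In an extension where $\k$ is still regular, let $S\sub W$. Suppose that for each $R\sub\Omega$ in $V$ there is a family $K\sub W\cap\mathcal P(R)$ with $|K|<\k$ such that every member of $S\cap\mathcal P(R)$ is $\sqsubseteq$ some member of $K$. Then $|S|<\k$.
\end{lemma}
\begin{proof}
Suppose not, and let $L$ be the shortest initial segment of $W$ containing the first $\k$ members of $S$. Each member of $L$ has fewer than $\k$ predecessors in $S$. Being an initial segment, $L$ belongs to $V$ and is simple there. So for some $R\in V$, the family $W\cap\mathcal P(R)$ is contained in $L$ and has $\k$ members in $S$. But the corresponding $K$ is a subset of $L$, so fewer than $\k$ members of $S$ are $\sqsubseteq$ a member of $K$. This is a contradiction.
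\end{proof}

\begin{theorem}\label{thm:cohen}
Assume that $V$ satisfies $\gch+\square$, or just that $V$ has arbitrarily long $\k$-sage Davies trees for all regular uncountable $\k$. Let $\CC=\mathrm{Fn}(\lambda,2)$ for some cardinal $\lambda$, and let $G\sub\CC$ be generic over $V$. Then \axiom holds in $V[G]$.
\end{theorem}
\begin{proof}
Work in $V[G]$. Let $\PP$ be separative, and let $\k$ be least such that $\PP$ is $\k$-cc. If $\PP$ is finite, its minimal elements form a $\k$-sparse dense set. Otherwise $\k$ is regular and uncountable, by the Erd\H{o}s-Tarski theorem \cite{ET}. Let $\BB$ be the Boolean completion of $\PP$. It is enough to find a $\k$-sparse dense subset of $\BB\setminus\{\mathbf 0\}$, since we can then replace each of its members by an extension in $\PP$. We take the underlying set of $\BB$ to be an ordinal $\mu$; from now on $\leq$ between its elements is the order of $\BB$.

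Call a set \emph{small} if it has size less than $\k$. A \emph{name} is a set $\tau\sub\mu\times\CC$ in $V$, and its value is $\tau^G=\set{i}{(i,p)\in\tau\text{ for some }p\in G}$. We use three standard facts.
\begin{itemize}
\item[(a)] Each subset of $\BB$ has a small subset with the same infimum.
\item[(b)] Each small subset of a set $R\in V$ is contained in a small subset of $R$ that belongs to $V$.
\item[(c)] Each name with a small value contains a small name with the same value. In particular, if $I\sub\mu$ is a small set in $V$, then every subset of $I$ is the value of a small name $\tau\sub I\times\CC$.
\end{itemize}
If (a) failed, there would be a strictly decreasing $\k$-sequence in $\BB$, whose successive differences would form an antichain. Fact (b) holds because $\CC$ is ccc. For (c), choose one witnessing pair $(i,p)$ for each $i$ in the value, and apply (b).

By Lemma~\ref{lem:Davies} or Lemma~\ref{lem:square}, there is in $V$ a good ordering $\sqsubset$ of the small subsets of $\Omega=\mu\cup(\mu\times\CC)$. A \emph{code} is a pair $(I,\tau)\in V$ of small sets with $I\sub\mu$, $\tau\sub I\times\CC$, and $\bigwedge\tau^G\neq\mathbf 0$. Order the codes lexicographically by $\sqsubset$, comparing the sets $I$ first. For each nonzero $b\in\BB$, let $(I_b,\tau_b)$ be the least code such that
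$$\textstyle d_b=\bigwedge\tau_b^G\leq b.$$
There is such a code, for instance $(\{b\},\{(b,\emptyset)\})$. The set $\DD=\set{d_b}{b\neq\mathbf 0}$ is dense. To see that it is $\k$-sparse, fix $a\neq\mathbf 0$ and let $E=\set{b\neq\mathbf 0}{a\leq d_b}$.

\begin{claim}\label{claim:sets}
The set $\set{I_b}{b\in E}$ is small.
\end{claim}
\begin{proof}[Proof of claim]
We apply Lemma~\ref{lem:count}. Given $R\in V$, let
$$\textstyle Y=\bigcup\set{\tau_b^G}{b\in E\text{ and }I_b\sub R}.$$
Then $Y\sub R\cap\mu$ and $a\leq\bigwedge Y$. By (a)--(c), there is a code $(I,\tau)$ with $I\sub R$ and $\bigwedge\tau^G=\bigwedge Y$. If $b\in E$ and $I_b\sub R$, then $\bigwedge\tau^G\leq d_b\leq b$, so $I_b\sqsubseteq I$ by minimality. Thus $K=\{I\}$ is as required.
\end{proof}

\begin{claim}\label{claim:names}
For each small $I\sub\mu$ in $V$, the set $\set{\tau_b}{b\in E\text{ and }I_b=I}$ is small.
\end{claim}
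\begin{proof}[Proof of claim]
Fix a small name $\s\sub I\times\CC$ with $\s^G=\set{i\in I}{a\leq i}$. Let $A$ be the union of the domains of the conditions occurring in $\s$, a small set. A condition $s$ forces $i\in\s^{\dot G}$ exactly when each of its extensions is compatible with some $t$ such that $(i,t)\in\s$. This depends only on $s\rest A$.

Again we apply Lemma~\ref{lem:count}. Given $R\in V$, define for each $q\in G\cap\mathrm{Fn}(A,2)$ the name
$$\pi_q=\set{(i,p)\in R\cap(I\times\CC)}{p\cup q\text{ is a condition forcing }i\in\s^{\dot G}}.$$
By (c), choose a small name $\s_q\sub\pi_q$ with the same value, and let $K$ be the set of these $\s_q$. Then $K$ is a small family of subsets of $R$. Because $q\in G$, we have $\s_q^G\sub\s^G$. So $a\leq\bigwedge\s_q^G$, and $(I,\s_q)$ is a code.

Now suppose $b\in E$, $I_b=I$, and $\tau_b\sub R$. Since $a\leq d_b$, we have $\tau_b^G\sub\s^G$. Take $r\in G$ forcing this inclusion, and let $q=r\rest A$. If $(i,p)\in\tau_b$ and $p\in G$, then $p\cup r$ forces $i\in\s^{\dot G}$. Hence so does $p\cup q$, which means $(i,p)\in\pi_q$. Therefore $\tau_b^G\sub\s_q^G$, and $\bigwedge\s_q^G\leq d_b\leq b$. By minimality, $\tau_b\sqsubseteq\s_q$. Thus $K$ is as required.
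\end{proof}

As $\k$ is regular, the two claims show that $\set{\tau_b}{b\in E}$ is small. So fewer than $\k$ members of $\DD$ lie above $a$.
\end{proof}

Adding $\aleph_2$ Cohen reals to $L$ gives the first half of the independence result.

\begin{corollary}
If \zfc is consistent, then so is $\zfc+\axiom+\neg\ch$.
\end{corollary}

\section{\gch does not imply \axiom}\label{sec:GCH}

L. Soukup observed that $\chang$ rules out large sparse families of countable subsets of $\aleph_\w$; see \cite[Section 3]{KMS}. To use this idea against \axiom, one needs a poset that has a suitable chain condition and still contains the unions supplied by reflection. Like the poset in \cite[Section 3]{BDS}, ours has conditions with a finite working part and an infinite side part. We obtain the chain condition by bounding the size of the side part separately at each of $\w$ levels. The reflection argument goes back to Shelah \cite{Shelah}. Handling all the possible bounds at once, as we do in Lemma~\ref{lem:reflect}, follows the method by which Hayut \cite{Hayut} and Eskew and Hayut \cite{EH} obtain instances of Chang's conjecture from a supercompact cardinal.

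For an infinite cardinal $\rho$, write $\rho_0=2^\rho$, $\rho_{n+1}=2^{\rho_n}$, and $\rho_\w=\sup_n\rho_n$. Fix a supercompact cardinal $\dlt$, and let $\lambda=\dlt_\w^+$. Note that $\dlt_n^{\,\dlt}=\dlt_n$ for all $n$, and that $\rho_\w<\dlt$ whenever $\rho<\dlt$.

For each infinite cardinal $\rho<\dlt$, let $\PP_\rho$ be the set of partial functions $p$ from $\dlt_\w$ to $2$ such that
\begin{itemize}
\item[$\circ$] $p^{-1}(1)$ is finite, and
\item[$\circ$] $|p\rest\dlt_n|\leq\rho_n$ for every $n<\w$,
\end{itemize}
ordered by reverse inclusion.

\begin{lemma}\label{lem:poset}
$\PP_\rho$ is separative and $\rho_\w^+$-cc, and each of its dense subsets has size at least $\lambda$.
\end{lemma}
\begin{proof}
If $(x,e)\in p\setminus q$, then $q\cup\{(x,1-e)\}$ is an extension of $q$ incompatible with $p$. So $\PP_\rho$ is separative.

Among any $\rho_\w^+$ conditions, there are $\rho_\w^+$ that take the value $1$ only below one fixed $\dlt_n$. The poset of $2$-valued partial functions of size at most $\rho_n$ is $(2^{\rho_n})^+$-cc \cite[Lemma VII.6.10]{Kunen}. So two of these conditions are compatible below $\dlt_n$. Elsewhere both take only the value $0$, so their union is a condition.

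Finally, let $\DD=\bigcup_n\DD_n$ be a subset of $\PP_\rho$, with $|\DD_n|\leq\dlt_n$. Conditions have size less than $\dlt$, so we can pick $x_n\in\dlt_{n+1}\setminus\dlt_n$ outside the domain of every member of $\DD_n$. The zero function on $\set{x_n}{n<\w}$ is a condition with no extension in $\DD$.
\end{proof}

\begin{lemma}\label{lem:reflect}
For some $\rho<\dlt$, every set of $\lambda$ conditions in $\PP_\rho$ has $\rho_\w^+$ members with a common extension.
\end{lemma}
\begin{proof}
Suppose not. For each infinite cardinal $\rho<\dlt$, fix distinct conditions $p^\rho_\xi\in\PP_\rho$, for $\xi<\lambda$, no $\rho_\w^+$ of which have a common extension. There are only $\dlt_\w$ finite subsets of $\dlt_\w$, so we may assume that $(p^\rho_\xi)^{-1}(1)$ does not depend on $\xi$. Write $\xi\sim_n\xi'$ if $p^\rho_\xi\rest\dlt_n=p^\rho_{\xi'}\rest\dlt_n$ for all $\rho$. This equivalence relation has at most $\dlt_n^{\,\dlt}=\dlt_n$ classes.

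Let $j\colon V\to M$ be elementary, with critical point $\dlt$, $j(\dlt)>\lambda$, and $M^\lambda\sub M$. By its closure, $M$ computes the cardinals $\dlt_n$ and $\lambda$ correctly from $\dlt$. Apply $j$ to the posets $\PP_\rho$ and the array $\langle p^\rho_\xi\rangle$, and look at the index $\rho=\dlt$. We obtain the poset $\PP^*$ of partial functions $q\in M$ from $j(\dlt_\w)$ to $2$ such that $q^{-1}(1)$ is finite and $|q\rest j(\dlt_n)|\leq\dlt_n$ for all $n$. We also obtain distinct conditions $q_\eta\in\PP^*$, for $\eta<j(\lambda)$, all with the same preimage of $1$. By elementarity, no $\lambda$ of them have a common extension in $\PP^*$.

Let $q=\bigcup_{\xi<\lambda}q_{j(\xi)}$. This belongs to $M$, and it is a function with $q^{-1}(1)$ finite. If $\xi\sim_n\xi'$, then $q_{j(\xi)}\rest j(\dlt_n)=q_{j(\xi')}\rest j(\dlt_n)$ by elementarity. So $q\rest j(\dlt_n)$ is a union of at most $\dlt_n$ sets of size at most $\dlt_n$. Hence $q\in\PP^*$, and $q$ extends $\lambda$ of the $q_\eta$, a contradiction.
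\end{proof}

\begin{theorem}\label{thm:supercompact}
If there is a supercompact cardinal, then \axiom is false.
\end{theorem}
\begin{proof}
Take $\rho$ as in Lemma~\ref{lem:reflect}, and let $\k=\rho_\w^+$. By the two lemmas, $\PP_\rho$ is separative and $\k$-cc, and none of its dense subsets is $\k$-sparse.
\end{proof}

\begin{corollary}\label{cor:gch}
If a supercompact cardinal is consistent, and in particular if a huge cardinal is consistent, then so is $\gch+\neg\axiom$. The counterexample to \axiom can be taken to be ccc and of size $\aleph_{\w+1}$.
\end{corollary}
\begin{proof}
If $\dlt$ is huge with target $\theta$, then $V_\theta$ is a model of \zfc in which $\dlt$ is supercompact. By a theorem of Menas \cite{Menas}, if a supercompact cardinal is consistent, then it is consistent with \gch. So the first assertion follows from Theorem~\ref{thm:supercompact}.

For the second, assume \gch and take $\rho$ as in Lemma~\ref{lem:reflect}, so that $|\PP_\rho|=\lambda$. Force with $\mathrm{Col}(\w,\rho_\w)$ and then with $\mathrm{Col}(\w_1,{<}\dlt)$. In the extension \gch holds, and $\rho_\w^+$, $\dlt$, and $\lambda$ have become $\aleph_1$, $\aleph_2$, and $\aleph_{\w+1}$. The ground model poset $\PP_\rho$ is ccc after the first step, since an uncountable antichain would contain a ground model antichain of size $\rho_\w^+$. The second step is countably closed, so it keeps $\PP_\rho$ ccc.

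The whole forcing has a dense subset of size $\dlt$. So a subset of $\PP_\rho$ of size at most $\dlt_\w$ is covered by a ground model set of size at most $\dlt_\w$, and is not dense by Lemma~\ref{lem:poset}. A subset of size $\lambda$ contains a ground model set of size $\lambda$, and is not $\aleph_1$-sparse by Lemma~\ref{lem:reflect}.
\end{proof}

We finish with the gap mentioned in the introduction. The conditions in the proof of \cite[Theorem 3.1]{BDS} are triples $(p,f,A)$. Here $p$ belongs to the finite-support product of $\aleph_\w$ Hechler posets, $f\in\w^\w$ is not identically zero, and $A\sub\w_\w$ is a countably infinite set containing the support of $p$. An extension that adds some $\a\in A$ to the support must put a Hechler condition below $\langle\emptyset,f\rangle$ at $\a$.

Fix $f$ and a Hechler condition $h$ incompatible with $\langle\emptyset,f\rangle$. For $\w\leq\a<\w_1$, let $p_\a$ have support $\{\a\}$ and value $h$. If $\a<\b$, a common extension of $(p_\a,f,\a+1)$ and $(p_\b,f,\b+1)$ would lie below both $h$ and $\langle\emptyset,f\rangle$ at coordinate $\a$. So these triples form an uncountable antichain. Under \ch each condition extends at most $\aleph_1$ others, so this poset is then not a counterexample to \axiom. We do not know whether some other poset would serve.

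\begin{question}
Does $\chang$ imply that \axiom fails?
\end{question}

\end{document}
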